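\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rademacher--Gaussian tail comparison for coefficients in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that tails of norms of Rademacher sums in $L_p$ are bounded by a dimension-free multiple of the corresponding Gaussian tails if and only if $p=2$ or $2+\sqrt3\le p<\infty$. The best constant grows exponentially with $p$. The case $p=2$ was conjectured by Chasapis, Liu and Tkocz.
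\end{abstract}

\maketitle

\section{Introduction}

Write $\e_1,\e_2,\dots$ for independent symmetric random signs and $g_1,g_2,\dots$ for independent standard Gaussian random variables. Given a normed space, one may ask for a constant $K$ such that
\begin{equation}\label{eq:RG}
\p{\|\e_1v_1+\dots+\e_nv_n\|\ge t}\le K\,\p{\|g_1v_1+\dots+g_nv_n\|\ge t}
\end{equation}
for all $n\ge1$, all vectors $v_1,\dots,v_n$ and all $t>0$. Both tails are taken at the same level, which makes the question sensitive to the exact shape of the norm.

On the real line, \eqref{eq:RG} is due to Pinelis \cite{P1}, who built on work of Eaton \cite{Ea} and obtained $K=2e^3/9$. An inductive proof appeared in \cite{BGH}, and Bentkus and Dzindzalieta \cite{BDz} found the optimal constant $3.178\ldots$. Pinelis' theorem also covers Euclidean vectors whose Gram matrix is an orthogonal projection. Chasapis, Liu and Tkocz \cite{CLT} proved \eqref{eq:RG} for arbitrary vectors in the Euclidean plane with $K=3824$, and remarked that longer computations give $3e^2/4$. They conjectured that a universal constant works in all Euclidean spaces, and observed that none works in $\ell_1$. For sums of random vectors uniform on spheres with scalar weights, see \cite{NT,P6}.

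We determine all $p$ for which \eqref{eq:RG} holds in $L_p$. The answer includes the conjecture from \cite{CLT} and has a phase transition at $p=2+\sqrt3$. Section 2 contains the statements, Section 3 the proofs and Section 4 some open questions.

\section{Results}

\subsection{Tail comparison in $L_p$}

Let $K_p\in[1,\infty]$ be the least constant with which \eqref{eq:RG} holds in every $L_p$ space, and set $p_0=2+\sqrt3$. Unless stated otherwise, $c,C$ are positive universal constants which may change from line to line.

\begin{theorem}\label{thm:upper}
We have $K_2\le428$, and $K_p\le e^{Cp}$ for all $p_0\le p<\infty$.
\end{theorem}

Neither the range of $p$ nor the exponential order of growth can be improved.

\begin{theorem}\label{thm:lower}
We have $K_p=\infty$ for $p\in[1,2)\cup(2,p_0)\cup\{\infty\}$, and $K_p\ge e^{cp}$ for all $p$.
\end{theorem}

The threshold has a simple source: for $p>2$, the function $\exp(\|x\|_p^p)$ has nonnegative fourth derivative along every line exactly when $p\ge p_0$.

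For $p=2$ and $p\ge4$ we follow the scheme of \cite{Ea,P1}, also used in \cite{CLT}: we compare expectations of truncated powers and apply Markov's inequality. In place of log-concavity of the Gaussian tail we use a differential inequality for its quantile function. At $p=p_0$ the fourth derivatives of the truncated powers take negative values. There we average along normals to a level set of the norm. On these rays the Gaussian measure is almost exponential, so a truncated power behaves on average like an exponential function.

\subsection{Matrix coefficients}

The first of these arguments also gives an extension of \cite{NT,P6} to matrix weights, which was asked about in \cite{CLT}.

\begin{corollary}\label{cor}
Let $p=2$ or $4\le p<\infty$. Let $\xi_j$ be independent and uniform on $S^{k-1}$, let $G_j$ be independent standard Gaussian vectors in $\R^k$, and let $A_j\colon\R^k\to L_p$ be linear. Then for $t>0$,
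\[
\mathbb P\Big(\Big\|\sum_{j=1}^n A_j\xi_j\Big\|_p\ge t\Big)\le K\,\mathbb P\Big(\frac1{\sqrt k}\Big\|\sum_{j=1}^n A_jG_j\Big\|_p\ge t\Big),
\]
with $K=428$ if $p=2$ and $K=e^{Cp}$ otherwise.
\end{corollary}

\section{Proofs}

\subsection{Auxiliary results}

Let $2\le p<\infty$. For the upper bounds we may assume that $v_j\in\ell_p^d$, by approximation with simple functions. We may also assume that the map $Vy=\sum y_jv_j$ is injective on $\R^n$: append the coordinates $\delta y_1,\dots,\delta y_n$ and let $\delta\to0$. Let $w_1,\dots,w_d\in\R^n$ be the rows of $V$, let $|\cdot|$ be the Euclidean norm, and write $(p)_j=p(p-1)\cdots(p-j+1)$. Put
\[
N(y)=\|Vy\|_p^p,\qquad H(y)=\nabla^2N(y)=(p)_2\sum_k|\scal{w_k}{y}|^{p-2}w_kw_k^\top.
\]
With $\e=(\e_j)_{j\le n}$ and $g=(g_j)_{j\le n}$ independent, put
\[
\mu=\E N(g),\qquad X_\tau=\sqrt\tau\,g+\sqrt{1-\tau}\,\e,\quad 0\le\tau\le1.
\]
Let $X^i_\tau$ be $X_\tau$ with $\e_i$ replaced by an independent variable with density $\frac34(1-s^2)$ on $[-1,1]$.

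\begin{lemma}\label{lm:int}
Let $p=2$ or $p>3$. Let $F=N$, or $F=(N-u)_+^m$ with $u\in\R$ and an integer $m\ge4$. For $0<\tau<1$,
\[
\frac{\mathrm d}{\mathrm d\tau}\E F(X_\tau)=\frac{1-\tau}6\sum_{i=1}^n\E\,\partial_i^4F(X_\tau^i).
\]
\end{lemma}
\begin{proof}
The function $F$ is $C^3$, and $\partial_i^3F$ is locally absolutely continuous in $y_i$. Let $a=\sqrt{1-\tau}$. By Gaussian integration by parts, the derivative equals $\frac12\sum_i\E[\partial_i^2F(X_\tau)-a^{-1}\e_i\partial_iF(X_\tau)]$. Average over $\e_i$ and apply the identity
\[
\frac{h(a)+h(-a)}2-\frac1{2a}\int_{-a}^ah=\frac{a^2}4\int_{-1}^1(1-s^2)h''(as)\dd s
\]
to the restriction $h$ of $\partial_i^2F$ to the relevant line.
\end{proof}

For $x,v\in\R^d$, $v\ne0$, let $a_j=a_j(x,v)$ be the $j$th derivative of $s\mapsto\|x+sv\|_p^p$ at $0$. We assume that $x_k\ne0$ whenever $v_k\ne0$, which excludes only null sets below. If $b_k=v_k/x_k$ and the measure $\pi$ gives mass $|x_k|^p$ to the index $k$, then $a_j=(p)_j\int b^j\dd\pi$. For $f=(f_1,\dots,f_4)$ and $a=(a_1,\dots,a_4)$ define
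\[
Q(f,a)=f_1a_4+f_2(4a_1a_3+3a_2^2)+6f_3a_1^2a_2+f_4a_1^4,
\]
and let $f(s)=((m)_js^{m-j})_{j=1}^4$. By the chain rule, on the set $\{N>u\}$,
\[
\partial_i^4(N-u)_+^m(y)=Q\big(f(N(y)-u),a(Vy,v_i)\big).
\]
For $p>3$ let $\kappa=\frac{p-2}{p-3}$. Then
\begin{equation}\label{eq:Delta}
\Delta:=a_2-\frac{a_3^2}{\kappa a_4}=(p)_2\int(b-\lambda b^2)^2\dd\pi\ge0,\qquad\text{where }\lambda=\frac{\int b^3\dd\pi}{\int b^4\dd\pi}.
\end{equation}
The symbols $\lesssim$ and $\asymp$ hide constants depending at most on $m$.

\begin{lemma}\label{lm:Q}
\textup{(i)} If $p\ge4$, $m=9$ and $s>0$, then $Q(f(s),a)\ge0$.

\textup{(ii)} If $p\ge p_0$ and $\beta>0$, then $Q((\beta^j)_{j=1}^4,a)\ge\beta^3a_1^2\Delta$.

\textup{(iii)} If $p_0\le p<4$, $s>0$ and $Q(f(s),a)<0$, then $|a_j|\asymp s^{1-j}|a_1|^j$ for $j\le4$, and
\[
0<|a_1|\lesssim s^{1-1/p}\|v\|_p,\qquad -Q(f(s),a)\lesssim s^{m-2-2/p}\|v\|_p^2a_1^2.
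\]
\end{lemma}
\begin{proof}
For positive $f_j$, the AM-GM inequality gives
\[
f_1a_4+4f_2a_1a_3\ge-4\kappa\frac{f_2^2}{f_1}a_1^2(a_2-\Delta),\qquad 3f_2a_2^2+f_4a_1^4\ge2\sqrt{3f_2f_4}\,a_1^2a_2.
\]
Hence
\[
Q(f,a)\ge\Big(6f_3+2\sqrt{3f_2f_4}-4\kappa\frac{f_2^2}{f_1}\Big)a_1^2a_2+4\kappa\frac{f_2^2}{f_1}a_1^2\Delta.
\]
In (i) the bracket is $72s^6(42+2\sqrt{126}-32\kappa)$, which is positive as $\kappa\le2$. In (ii) it is $\beta^3(6+2\sqrt3-4\kappa)$, which is nonnegative exactly when $p\ge p_0$.

For (iii), put $\alpha_j=|a_j|/s$ and $\vartheta=(\alpha_1\alpha_3)^{1/4}$. The only term of $Q$ which can be negative has size $\asymp s^m\vartheta^4$. Thus $\vartheta>0$ and $\alpha_j\lesssim\vartheta^j$ for $j=1,2,4$. Since $\vartheta^4=\alpha_1\alpha_3\le\alpha_1\sqrt{\kappa\alpha_2\alpha_4}$, it follows that $\alpha_j\asymp\vartheta^j$ for all $j$. H\"older's inequality gives $|a_3|^{p-2}\lesssim a_2^{p-3}\|v\|_p^p$, that is, $s\vartheta^p\lesssim\|v\|_p^p$. This yields both remaining bounds.
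\end{proof}

\begin{lemma}\label{lm:stab}
Let $p_0\le p<4$ and $\theta>0$. Suppose that $a_2\le\theta^2$, $a_4\le\theta^4$, $a_3\neq0$ and $\|h\|_p\le\delta\le1$. Then
\begin{align*}
|a_j(x+h,v)-a_j|&\lesssim\theta^j\delta^{p/4},\qquad j=2,3,\\
|a_1(x+h,v)-a_1|&\lesssim\Big(\Delta\sum_k|x_k|^{p-2}h_k^2\Big)^{1/2}+\Big(\theta+\frac{\theta^4}{|a_3|}\Big)\delta^{p/4}.
\end{align*}
\end{lemma}
\begin{proof}
Put $r_k=h_k/x_k$. We have $\|r\|_{L_p(\pi)}\le\delta$, and $\|b\|_{L_q(\pi)}\le\theta$ for $2\le q\le4$. By H\"older's inequality,
\begin{equation}\label{eq:Hol}
\int|b|^j|r|^\alpha\dd\pi\le\theta^j\delta^\alpha\qquad\text{if }\alpha>0\text{ and }1-\tfrac j2\le\tfrac\alpha p\le1-\tfrac j4.
\end{equation}
Now $a_j(x+h,v)=(p)_j\int b^j\chi_j(r)\dd\pi$, where $\chi_j(r)=|1+r|^p(1+r)^{-j}$. Considering $|r|\le\frac12$ and $|r|>\frac12$ separately, we get
\[
|\chi_3-1|\lesssim|r|^{p/4},\quad|\chi_2-1|\lesssim|r|+|r|^{p/2},\quad|\chi_1-1-(p-1)r|\lesssim|r|^{p/2}+|r|^{3p/4}.
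\]
So \eqref{eq:Hol} handles everything except the term $\int br\dd\pi$ arising for $j=1$. Write it as $\int(b-\lambda b^2)r\dd\pi+\lambda\int b^2r\dd\pi$. For the first part use Cauchy--Schwarz and \eqref{eq:Delta}. For the second use \eqref{eq:Hol} and $|\lambda|\lesssim a_2/|a_3|$.
\end{proof}

We turn to the Gaussian side. Let $\varphi$, $\Phi$ and $\oP=1-\Phi$ be the standard normal density, distribution function and tail. Define $\psi$ by $\p{N(g)\le\psi(z)}=\Phi(z)$, and let $Y=\psi-\mu$. Then $\psi$ is an increasing $C^1$ bijection of $\R$ onto $(0,\infty)$, and $N(g)$ has the law of $\psi(g_1)$. Ehrhard's inequality \cite{Eh} says that $\Phi^{-1}(\p{g\in\cdot})$ is concave under Minkowski combinations of convex sets, so $\psi$ is convex (see \cite{PV,Va} for other uses of this fact). By Jensen's inequality, $Y(0)\le0$. The next lemma complements convexity with an upper bound on growth.

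\begin{lemma}\label{lm:growth}
For $x\ge z\ge2\sqrt p$ we have $0<Y(x)\le(x/z)^{2p}\,Y(z)$.
\end{lemma}
\begin{proof}
Let $D(z)=\int_z^\infty Y\varphi$, which is positive. Let $\gamma^+$ be the Gaussian surface measure on $\Sigma=\{N=\psi(z)\}$. We begin with a standard symmetrisation argument, as in \cite{Ti}. Gaussian isoperimetry gives $\gamma^+(\Sigma)\ge\varphi(z)$, and the coarea formula gives $\int_\Sigma|\nabla N|^{-1}\dd\gamma^+=\varphi(z)/Y'(z)$. By Cauchy--Schwarz, the divergence theorem and the identity $\scal{y}{\nabla N}=pN$,
\[
Y'(z)\varphi(z)\le\int_\Sigma|\nabla N|\dd\gamma^+=\E\big(pN(g)-\tr H(g)\big)\1_{\{N(g)>\psi(z)\}}.
\]
By the Khatri--\v Sid\'ak lemma \cite{Kh,Si}, a symmetric convex set and a symmetric slab are nonnegatively correlated under the Gaussian measure, hence so are their complements. Therefore $\tr H=(p)_2\sum|w_k|^2|\scal{w_k}{\cdot}|^{p-2}$ is nonnegatively correlated with $\1_{\{N>\psi(z)\}}$. Since $\E\tr H(g)=p\mu$, we obtain $Y'\varphi\le pD$.

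Consequently $q=Y\varphi/D=-D'/D$ satisfies $q'(x)\le q(x)^2-xq(x)+p$. Suppose that $q(z)<z/2$ for some $z\ge2\sqrt p$. At any $x>z$ with $q(x)=z/2$ we would have $q'(x)<p-z^2/4\le0$, so $q<z/2$ on all of $[z,\infty)$. Then $D$ decays at most exponentially, contradicting $D(x)^2\le\Var(N(g))\oP(x)$. Thus for $z\ge2\sqrt p$ we have $q(z)\ge z/2$, so $Y(z)>0$ and $Y'(z)/Y(z)\le p/q(z)\le2p/z$.
\end{proof}

\begin{lemma}\label{lm:tail}
Let $z\ge2\sqrt p$ and scale $V$ so that $Y(z)=z^2$. Let $t=\psi(z)$, $u=t-4$, and let $\mathcal E$ be a standard exponential variable. Then
\[
\p{N(g)\ge u}\le e^{9/2}\oP(z),\qquad 4^{-m}\E(N(g)-u)_+^m\le A_{p,m}\oP(z),
\]
where
\[
A_{p,m}=e^{9/2}+\E\Big(1+p\Big[\Big(1+\frac{\mathcal E}{2p}\Big)^p-1\Big]\Big)^m\le e^{9/2}+2p^mm^{pm}.
\]
If $p\le4$ and $0\le s\le z^2$, then also $\p{N(g)\ge t+s}\le e^{-s/80}\oP(z)$.
\end{lemma}
\begin{proof}
Convexity and $Y(0)\le0$ give $\psi(z-4/z)\le u$. As $\varphi/\oP\le z+1/z$ on $(-\infty,z]$ and $z^2\ge8$, the first bound follows.

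Given $g_1>z$, the variable $(g_1^2-z^2)/2$ has density proportional to $e^{-s}(z^2+2s)^{-1/2}$, so it is stochastically dominated by $\mathcal E$. By Lemma \ref{lm:growth}, given $N(g)>t$, the excess $N(g)-t$ is stochastically dominated by
\[
z^2\big[(1+2\mathcal E/z^2)^p-1\big]\le4p\big[(1+\mathcal E/(2p))^p-1\big].
\]
Splitting the expectation over $\{u<N(g)\le t\}$ and $\{N(g)>t\}$ gives the second bound. The estimate of $A_{p,m}$ follows from $(1+\frac{\mathcal E}{2p})^{pm}\le m^{pm}e^{\mathcal E/2}$. The last assertion follows from $(1+2x)^4-1\le80x$ on $[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

We need to bound $\p{N(\e)\ge t}/\oP(z)$, where $t=\psi(z)$. For $z<2\sqrt p$ this ratio is at most $1/\oP(2\sqrt p)$. For larger $z$ we use the normalisation of Lemma \ref{lm:tail} and set $F=(N-u)_+^m$.

\emph{Case 1: $p=2$ or $p\ge4$.} If $p=2$, take $m=4$; then $a_3=a_4=0$, so $\partial_i^4F\ge0$. If $p\ge4$, take $m=9$; then $\partial_i^4F\ge0$ by Lemma \ref{lm:Q}(i). By Markov's inequality and Lemmas \ref{lm:int} and \ref{lm:tail},
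\[
\p{N(\e)\ge t}\le4^{-m}\E F(\e)\le4^{-m}\E F(g)\le A_{p,m}\oP(z).
\]
Thus $K_p\le\max\{1/\oP(2\sqrt p),A_{p,m}\}\le e^{Cp}$. For $p=2$ we have $1/\oP(2\sqrt2)<428$ and $A_{2,4}=e^{9/2}+\E(1+\mathcal E+\mathcal E^2/8)^4=e^{9/2}+318.09375<409$.

\emph{Case 2: $p_0\le p<4$.} We show that
\[
R=\sup_{0\le\tau\le1,\ t>0}\frac{\p{N(X_\tau)\ge t}}{\p{N(g)\ge t}}\ge1
\]
is bounded by a universal constant. Let $\sigma=\max_{|h|\le1}\|Vh\|_p$.

First, $R$ is finite. For $\tau\ge\frac12$ the density of $X_\tau$ is at most $(e/\tau)^{n/2}$ times that of $g$. For $\tau\le\frac12$ we have $\|VX_\tau\|_p\le\sum\|v_j\|_p+\|Vg\|_p/\sqrt2$, while $\log\p{\|Vg\|_p\ge r}\sim-r^2/(2\sigma^2)$ as $r\to\infty$.

Let $\eta>0$ be a small and $A$ a large universal constant, and put
\[
L=z^2,\qquad m=\lceil4+1/\eta\rceil,\qquad B=\log^4L,
\]
so that $u=\mu+L-4$. We assume that $L\ge L_0$, where $L_0$ is large and depends only on $\eta$ and $A$. We write $\alpha\lessapprox\alpha'$ if $\alpha\le L^{C\eta}\alpha'$ with $C$ \emph{independent of $\eta$ and $m$}. This notation absorbs constants and powers of $\log L$, even those depending on $m$ and $A$. We use two claims, proved below.

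\medskip
\textbf{Claim 1.} We have $\sigma\lesssim L^{1/p-1/2}$. There is a compact convex set $\mathcal T\subset\{N\le u\}$ such that $\varrho(y)=1+\mathrm{dist}(y,\mathcal T)/\sqrt L$ satisfies $\p{\varrho(X_\tau)>1+r}\le Ce^{-cr^2L}$ for all $\tau$ and $r>0$. Moreover, on $\{N\ge u\}$,
\begin{gather*}
\|H\|_\op\lesssim\varrho^2\log L,\qquad\|H\|_\HS\lesssim\varrho^2\sqrt L,\\
N-u\lesssim\varrho^4L\log L,\qquad\varrho^{-1}\sqrt L\lesssim|\nabla N|\lesssim\varrho^4\sqrt L\log L.
\end{gather*}

\textbf{Claim 2.} Let $\gamma_\tau=1$ for $\tau<L^{-2/3}$ and $\gamma_\tau=L^{-2/3}+(\tau L)^{-1}$ otherwise. For every $i$ and $0<\tau<1$,
\[
\E\,\partial_i^4F(X^i_\tau)\ge-\E\big[(\partial_iN)^2\omega\big](X^i_\tau),
\]
where $\omega=0$ on $\{N\le u\}$, and on $\{N>u\}$,
\[
\omega=L^{C\eta}\Big(\sigma^2\gamma_\tau+e^{\sqrt B}(1+N-u)^m\1_{\{N\ge u+B\text{ or }\varrho>A\}}\Big).
\]

The point $X_\tau^i$ lies between the two values of $X_\tau$ given by $\e_i=\pm1$. By convexity, at one of these two points both $N$ and $|\partial_iN|$ are at least as large as at $X^i_\tau$. Also, $\varrho$ differs there by at most $1$. Hence Claim 2 gives
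\[
-\sum_i\E\,\partial_i^4F(X_\tau^i)\le2\,\E\big[|\nabla N|^2\omega'\big](X_\tau),
\]
where $\omega'$ is $\omega$ with $A-1$ in place of $A$.

By Claim 1, the event $\{\varrho>A-1\}$ contributes at most $e^{-L}$ to the right hand side if $A$ is large. On its complement, $|\nabla N|^2\lessapprox L$ and $1+N-u\le L^2$ wherever $\omega'\neq0$. By the definition of $R$ and Lemma \ref{lm:tail}, the complement contributes
\[
\lessapprox\big(L^{2/p}\gamma_\tau+L^{2m+1}e^{\sqrt B-B/80}\big)R\,\oP(z).
\]
Now $\int_0^1\gamma_\tau\dd\tau\lesssim L^{-2/3}$, $2/p<0.54$ and $e^{-L}=o(\oP(z))$. So if $\eta$ is small and $L_0$ is large, integrating Lemma \ref{lm:int} over $[\tau,1]$ gives $\E F(X_\tau)\le\E F(g)+\frac12R\,\oP(z)$ for all $\tau$. By Markov's inequality and Lemma \ref{lm:tail},
\[
R\le\max\big\{1/\oP(\sqrt{L_0}),\ A_{p,m}+R/2\big\},
\]
where the first entry accounts for $z<\sqrt{L_0}$. Since $R<\infty$, we conclude that $R\le C$. \qed

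\begin{proof}[Proof of Claim 1]
\emph{Gaussian estimates.} Let $|h|\le z$, and define $\psi_h$ from $N(g+h)$ as $\psi$ was defined from $N(g)$. It is again convex. For a symmetric convex set $U$, the Neyman--Pearson lemma and Anderson's inequality give
\[
\Phi\big(\Phi^{-1}(\p{g\in U})-|h|\big)\le\p{g+h\in U}\le\p{g\in U}.
\]
Thus $\psi(x)\le\psi_h(x)\le\psi(x+z)$. By Lemma \ref{lm:growth},
\[
\psi_h'(x)\le\frac{\psi_h(|x|+2z)-\psi_h(|x|+z)}z\le\frac{Y(|x|+3z)}z\le z(3+|x|/z)^8.
\]
The Gaussian Poincar\'e inequality gives $\Var N(g+h)\lesssim L$. Also $\E N(g+h)-\mu\le\E Y(|g_1|+z)\lesssim L$.

Let $M=\E H(g)$, which is a constant multiple of $\sum|w_k|^{p-2}w_kw_k^\top$. In the semidefinite order, $\E H(g+h)$ dominates both $M$ and $H(h)$, by Anderson's and Jensen's inequalities respectively. Integrating twice along $[0,h]$ gives
\[
\E N(g+h)-\mu\ge\max\{\tfrac12\scal{Mh}{h},N(h)\}.
\]
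Projecting onto Hermite polynomials of degree two gives $\|\E H(g+h)\|_\HS^2\le2\Var N(g+h)$. H\"older's inequality gives $\|H(h)\|_\op\lesssim\sigma^p|h|^{p-2}$. Altogether, $\sigma^pL^{p/2}\lesssim L$ and, for $|h|\le\sqrt L$,
\begin{equation}\label{eq:M}
\|M\|_\op+\|H(h)\|_\op\lesssim1,\qquad\|M\|_\HS+\|H(h)\|_\HS\lesssim\sqrt L.
\end{equation}

\emph{Typical values.} Let $X=X_\tau$. We have $\p{|\scal{w_k}{X}|>\ell|w_k|}\le2e^{-\ell^2/2}$. Expanding the Hilbert--Schmidt norm into nonnegative terms therefore gives $\E\|H(X)\|_\HS^2\lesssim\|M\|_\HS^2\lesssim L$. In the same way, the part $H'$ of $H(X)$ coming from indices with $|\scal{w_k}{X}|>\ell|w_k|$ satisfies $\E\|H'\|_\HS^2\lesssim e^{-\ell^2/4}L$. The remaining part is dominated by $C\ell^{p-2}M$. Taking $\ell=2\sqrt{\log L}$, we get $\E\|H(X)\|_\op\lesssim\log L$.

Let $x_i$ be the $i$th coordinate of $X$ and $X'=X-x_ie_i$. For $|s|\le|x_i|$,
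\[
|(H(X'+se_i)-H(X'))e_i|\lesssim|x_i|\sum_k\big(|\scal{w_k}{X'}|+|x_i||w_k|\big)^{p-3}w_{ki}^2|w_k|,
\]
and the right hand side has fourth moment $\lesssim M_{ii}^4$. As $x_i$ is independent of $X'$, two applications of this bound give
\[
\E|\nabla N(X)-\nabla N(X')|^2\lesssim\E|H(X')e_i|^2+M_{ii}^2\lesssim\E|H(X)e_i|^2+M_{ii}^2.
\]
Since $\E\nabla N(X)=0$, the Efron--Stein inequality yields $\E|\nabla N(X)|^2\lesssim L$. The Poincar\'e inequality for convex functions of $(\e,g)$ then gives $\Var N(X)\lesssim\E|\nabla N(X)|^2\lesssim L$ (see \cite[Chapter 3]{BLM} for both inequalities). Finally, $\E N(X)\le\mu$ by Lemma \ref{lm:int}. Hence for every $\tau$ the set
\[
\mathcal T_0=\{N\le\mu+C\sqrt L,\ |\nabla N|\le C\sqrt L,\ \|H\|_\op\le C\log L,\ \|H\|_\HS\le C\sqrt L\}
\]
contains $X$ with probability at least $\frac12$.

\emph{Global bounds.} Let $\mathcal T$ be the convex hull of $\mathcal T_0$. Convex $1$-Lipschitz functions of $(\e,g)$ deviate from their medians by more than $r$ with probability at most $Ce^{-cr^2}$, by Talagrand's inequality \cite{Ta} and Gaussian concentration. This gives the tail bound for $\varrho$.

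Both norms of $H(y)$ are convex functions of $y$, and $H(y+h)$ is dominated by $2H(y)+2H(h)$. With \eqref{eq:M} and homogeneity, this gives the bounds on $H$ everywhere. Taylor's formula now shows that
\[
N(y+h)\le\mu+C(1+|h|/\sqrt L)^4L\log L
\]
for $y\in\mathcal T_0$ and all $h$. By convexity the same holds for $y\in\mathcal T$. So $N-\mu\lesssim\varrho^4L\log L$ everywhere.

Let $N(y)\ge u$ and $\nu=\nabla N(y)/|\nabla N(y)|$. The gradient bounds follow from convexity: $\sqrt L|\nabla N(y)|\le N(y+\sqrt L\nu)-\mu$, and $\mathrm{dist}(y,\mathcal T)|\nabla N(y)|\ge u-\max_{\mathcal T}N\ge L/2$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Write $q=\partial_i^4F$, $s=N-u$ and $a_j=a_j(Vy,v_i)$, so that $a_1=\partial_iN$. By Lemma \ref{lm:Q}(iii), for $s>0$,
\begin{equation}\label{eq:crude}
-q\lesssim s^{m-2-2/p}\sigma^2a_1^2.
\end{equation}
This proves the claim for $\tau<L^{-2/3}$, so let $\tau\ge L^{-2/3}$. By the choice of $m$, it also shows that
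\begin{equation}\label{eq:easy}
q+\tfrac12a_1^2\omega\ge0\qquad\text{wherever }s\le2L^{-\eta},\text{ or }s\ge B,\text{ or }\varrho>A.
\end{equation}

\emph{Rays.} Condition on everything but $g$, so that $X^i_\tau$ is Gaussian with covariance $\tau I$. The exterior of the $C^2$ convex body $\{N\le u\}$ is the disjoint union of the rays
\[
y(\zeta)=y_0+\zeta\,\nabla N(y_0)/|\nabla N(y_0)|^2,\qquad\zeta>0,\quad N(y_0)=u.
\]
The conditional density $w(\zeta)$ on a ray is proportional to the Gaussian density times $\prod_l(1+\zeta k_l/|\nabla N(y_0)|)$, where $k_l\ge0$ are the principal curvatures at $y_0$. It suffices to show that $\int_0^\infty(q+a_1^2\omega)w\ge0$ on almost every ray.

Projection onto $\{N\le u\}$ is a contraction fixing $\mathcal T$, so $\varrho\ge\varrho(y_0)$ on the ray. By \eqref{eq:easy} we may thus assume that $\varrho(y_0)\le A$. In the rest of this proof, implied constants may depend on $A$. Claim 1 gives $|\nabla N(y_0)|\gtrsim\sqrt L$ and $\sum k_l^2\le\|H(y_0)\|_\HS^2/|\nabla N(y_0)|^2\lesssim1$. Hence $|(\log w)''|\lesssim(\tau L)^{-1}$.

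The segment $I=\{y(\zeta):0\le\zeta\le2B\}$ has length $\lesssim B/\sqrt L$, and $\|H\|_\op\lesssim\log L$ on it. We have $s\ge\zeta$ on the whole ray. On $I$, with $\beta=-(\log w)'(0)$,
\begin{equation}\label{eq:ray}
s=\zeta\Big(1+O\Big(\frac{B\log L}L\Big)\Big),\qquad w(\zeta)=w(0)e^{-\beta\zeta}\Big(1+O\Big(\frac{B^2}{\tau L}\Big)\Big).
\end{equation}
By \eqref{eq:easy} again, we may assume that $q<0$ at some point $y_1$ with $L^{-\eta}\le\zeta\le B$. It remains to prove that
\begin{equation}\label{eq:goal}
-\int_0^Bqw\le\frac12\int_0^{2B}a_1^2\omega w.
\end{equation}

\emph{Freezing the $a_j$.} Let $\theta=|a_1(y_1)|$. By Lemma \ref{lm:Q}(iii), $\theta\lessapprox\sigma$ and $\theta^j\lessapprox|a_j(y_1)|\lessapprox\theta^j$. For $y,y'\in I$,
\[
\|V(y-y')\|_p^{p/4}\lessapprox(\sigma/\sqrt L)^{p/4}\lesssim L^{(1-p)/4}\le L^{-2/3}.
\]
Apply Lemma \ref{lm:stab} at $y_1$, with $L^{C\eta}\theta$ in place of $\theta$. It shows that for $j=2,3$ the oscillation of $a_j$ on $I$ is $\lessapprox\theta^jL^{-2/3}$.

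Let $y_*$ minimise $a_4\colon I\to(0,\infty]$, and mark values at $y_*$ with a star. Then $a_4^*\lessapprox\theta^4$, $\Delta^*\le a_2^*\lessapprox\theta^2$ and $\theta^3\lessapprox|a_3^*|\lessapprox\theta^3$. Apply Lemma \ref{lm:stab} at $y_*$, noting that $\scal{H(y_*)(y-y_*)}{y-y_*}\lessapprox1/L$ on $I$. We obtain, on $I$,
\begin{equation}\label{eq:freeze}
\begin{gathered}
|a_1-a_1^*|\lessapprox\sqrt{\Delta^*/L}+\theta L^{-2/3},\\
|a_j-a_j^*|\lessapprox\theta^jL^{-2/3}\quad(j=2,3),\qquad a_4\ge a_4^*.
\end{gathered}
\end{equation}
In particular, $\theta/2\le|a_1|\le2\theta$ on $I$ when $\eta$ is small.

\emph{Slow decay: $\beta<B^{-1/2}$.} By \eqref{eq:ray}, $w(\zeta)\lesssim e^{\sqrt B}w(\zeta+B)$ on $[0,B]$. So \eqref{eq:crude} gives
\[
-\int_0^Bqw\lesssim B^me^{\sqrt B}\int_B^{2B}a_1^2w,
\]
and the second term of $\omega$ yields \eqref{eq:goal}.

\emph{Fast decay: $\beta\ge B^{-1/2}$.} In $q=Q(f(s),a)$, first lower $a_4$ to $a_4^*$, and then use \eqref{eq:ray} and \eqref{eq:freeze}. As $f_j(\zeta)\lessapprox\zeta^{m-4}$ for $\zeta\le B$, on $[0,B]$ we get
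\[
\frac{qw}{w(0)}\ge\Big(Q(f(\zeta),a^*)-L^{C\eta}\zeta^{m-4}\big(\theta^4\gamma_\tau+\theta^3\sqrt{\Delta^*/L}\big)\Big)e^{-\beta\zeta}.
\]
Since $\int_0^\infty f_j(\zeta)e^{-\beta\zeta}\dd\zeta=m!\,\beta^{j-m-1}$, Lemma \ref{lm:Q}(ii) gives
\[
\int_0^\infty Q(f(\zeta),a^*)e^{-\beta\zeta}\dd\zeta=m!\,\beta^{-m-1}Q((\beta^j)_{j=1}^4,a^*)\ge\beta^{2-m}\theta^2\Delta^*.
\]
The part of this integral over $(B,\infty)$ has absolute value $\lessapprox\theta^4\beta^{-m}e^{-\sqrt B/2}\lessapprox\theta^4\beta^{3-m}/L$. Therefore
\begin{align*}
-\frac1{w(0)}\int_0^Bqw&\le L^{C\eta}\beta^{3-m}\big(\theta^4\gamma_\tau+\theta^3\sqrt{\Delta^*/L}\big)-\beta^{2-m}\theta^2\Delta^*\\
&\lessapprox\beta^{3-m}\theta^4\gamma_\tau+\beta^{4-m}\theta^4/L\lessapprox\beta^{-1}\theta^4\gamma_\tau.
\end{align*}
Here we maximised a quadratic in $\sqrt{\Delta^*}$, and then used $m\ge5$ and $\beta^{-1}\le\sqrt B$. Finally, $w(0)/\beta\lesssim\int_0^Bw$, and $\theta^4\lessapprox\sigma^2a_1^2$ on $I$. So the first term of $\omega$ yields \eqref{eq:goal}.
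\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

The first two examples are variations on the $\ell_1$ example from \cite{CLT}. For $p<2$ take the standard basis of $\ell_p^n$. Then $\|\e\|_p^p=n$, whereas $\p{\|g\|_p^p\ge n}\to0$ because $\E|g_1|^p<1$.

Next let $v_j$ be the coordinate functions on $\{-1,1\}^n$ with the uniform probability measure, where $n\le p/10$. Then $\|\sum\e_jv_j\|_p\ge2^{-n/p}n\ge0.9n$ and $\|\sum g_jv_j\|_p\le\sum|g_j|$. Gaussian concentration gives $\p{\sum|g_j|\ge0.9n}\le e^{-n/200}$. Since also $K_p\ge1/\p{|g_1|\ge1}>3$, we get $K_p\ge e^{cp}$ and $K_\infty=\infty$.

It remains to treat $2<p<p_0$. Constants may now depend on $p$.

\emph{The building block.} There are $x,v\in\R^2$ with $x_1x_2\ne0$ and $Q((1,1,1,1),a(x,v))<0$. Indeed, fix $b=v_1/x_1<0$ and choose $x_1$ with $(p)_2|x_1|^pb^2=1/\sqrt3$. Let $v_2/x_2\to0^+$, choosing $x_2$ so that $a_1=1$. The contribution of the second coordinate to $a_2,a_3,a_4$ vanishes in the limit, and
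\[
\sqrt3\,Q\to(p-2)\big((p-3)b^2+4b\big)+6+2\sqrt3.
\]
If $p\le3$, this is negative for large $|b|$. If $3<p<p_0$, take $b=-2/(p-3)$, which gives $6+2\sqrt3-4\kappa<0$.

Put $\chi(s)=\|x+sv\|_p^p-\|x\|_p^p$ and $h_r(s)=\exp(r\chi(s/r))$. We have shown that $h_1^{(4)}(0)<0$. So there are $c_0>0$ and $0<\delta<\frac12$ with $h_r^{(4)}(0)\le-12c_0$ for all $r\in I=[1-\delta,1+\delta]$.

\emph{The vectors.} Fix $\Lambda>0$, and fix $\alpha$ with $2<\alpha<p/(p-2)$, which is possible as $p<4$. Let $\theta\to0^+$, $n=\lfloor\Lambda\theta^{-4}\rfloor$ and $T=\theta^{-\alpha}$. Then
\begin{equation}\label{eq:scales}
n=o(T^2),\qquad\theta^pT^{p-2}\to0.
\end{equation}
In $\ell_p^{2n+1}=\R\oplus(\R^2)^n$ let $v_0=T^{-1}(a,x,\dots,x)$, where $a^p+n\|x\|_p^p=T^2/p$. For $1\le j\le n$ let $v_j$ equal $\theta v$ in the $j$th block and $0$ elsewhere. With one more independent standard Gaussian $g_0$, put
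\[
S_\xi=g_0v_0+\sum_{j=1}^n\xi_jv_j\quad(\xi=\e\text{ or }g),\qquad\lambda=T^2(T^2/p)^{-1/p}.
\]
Suppose that $K_p<\infty$. Replace $v_0$ by $k$ copies of $v_0/\sqrt k$, integrate \eqref{eq:RG}, and let $k\to\infty$. The central limit theorem and Fatou's lemma give
\begin{equation}\label{eq:exp}
\E e^{\lambda\|S_\e\|_p}\le K_p\,\E e^{\lambda\|S_g\|_p}.
\end{equation}
If $r=g_0/T\in I$ and $\Sigma=\sum_j\chi(\theta\xi_j/r)$, then $\lambda\|S_\xi\|_p=T^2r(1+p\Sigma/T^2)^{1/p}$. Since $1+y/p-y^2\le(1+y)^{1/p}\le1+y/p$ for $y\ge-1$,
\begin{equation}\label{eq:lin}
Tg_0+r\Sigma-C\Sigma^2/T^2\le\lambda\|S_\xi\|_p\le Tg_0+r\Sigma.
\end{equation}
Let
\[
J=\E_{g_0}\Big[e^{Tg_0}\big(\E_{\e}h_r(\theta\e_1)\big)^n\1_{\{r\in I\}}\Big].
\]
By convexity $\E_\e h_r(\theta\e_1)\ge1$, so $J\ge\frac12e^{T^2/2}$ for small $\theta$.

\emph{The Rademacher side.} Fix $r\in I$ and tilt the law of $\e$ by $e^{r\Sigma}$. The summands of $\Sigma$ stay independent, with mean and variance $O(\theta^2)$. So the tilted mean of $\Sigma^2$ is $O(n^2\theta^4+n\theta^2)=o(T^2)$. Jensen's inequality, \eqref{eq:lin} and symmetry in $g_0$ give $\E e^{\lambda\|S_\e\|_p}\ge(2-o(1))J$.

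\emph{The Gaussian side.} By \eqref{eq:scales}, $h_r(\theta s)\le Ce^{s^2/4}$ for $|s|\le T$. We use this bound for $|s|>\theta^{-1/2}$ and Taylor's formula for $|s|\le\theta^{-1/2}$. Uniformly in $r\in I$, this gives
\[
\E h_r(\theta g_1)\1_{\{|g_1|\le T\}}=\E h_r(\theta\e_1)+\tfrac1{12}\theta^4h_r^{(4)}(0)+o(\theta^4).
\]
By \eqref{eq:lin}, the event $\{|g_0|/T\in I,\ \max_{j\ge1}|g_j|\le T\}$ therefore contributes at most $(2e^{-c_0\Lambda}+o(1))J$ to $\E e^{\lambda\|S_g\|_p}$.

Off this event we use $\lambda\|S_g\|_p\le T|g_0|+U$, where $U=\lambda\theta\|v\|_p\|g\|_p$. By \eqref{eq:scales}, $U$ has mean $o(T^2)$ and Lipschitz constant $o(T)$, so $\E e^{2U}=e^{o(T^2)}$. By independence and Cauchy--Schwarz, the remaining contribution is at most
\[
e^{T^2/2+o(T^2)}\big(e^{-\delta^2T^2/2}+\sqrt n\,e^{-T^2/4}\big)=o(J).
\]
Thus \eqref{eq:exp} gives $K_p\ge e^{c_0\Lambda}$ for every $\Lambda$, a contradiction. \qed

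\subsection{Proof of Corollary \ref{cor}}

Take $V(y_1,\dots,y_n)=k^{-1/2}\sum A_jy_j$ on $(\R^k)^n$, with the same reductions as before. The function $F$ from Case 1 has nonnegative fourth derivative in every direction. Hence $r\mapsto F(y+\sqrt r\,h)+F(y-\sqrt r\,h)$ is convex on $[0,\infty)$ for all $y,h$. Write $G_j=|G_j|\xi_j$ with independent factors. Since $\xi_j$ is symmetric and $\E|G_j|^2=k$, Jensen's inequality applied to one block at a time gives
\[
\E F(\sqrt k\,\xi_1,\dots,\sqrt k\,\xi_n)\le\E F(G_1,\dots,G_n).
\]
The rest of Case 1 applies unchanged. \qed

\section{Further remarks}

\subsection{The Euclidean constant}
The value $428$ comes from the trivial bound for $z<2\sqrt2$ and has not been optimised. It is larger than the constants for the special configurations treated in \cite{P1,BDz} and in the remark from \cite{CLT} quoted above. The scalar case shows that $K_2\ge3.178\ldots$, and we do not know whether equality holds.

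\subsection{Other spaces}
Complex $L_p$ and Hilbert space valued $L_p$ are isometric to subspaces of real $L_p$ spaces, and they contain real $L_p$. So both theorems hold for them with the same constants. The Schatten class $S_p$ contains $\ell_p$, so Theorem \ref{thm:lower} applies to it. We leave open whether \eqref{eq:RG} holds in $S_p$ for all $2+\sqrt3\le p<\infty$.

\end{document}
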